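# Shocks in ASEP on all scales: the product law with optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nejjar showed that the law of a TASEP particle at a shock of strength $aT^{-1/3}$ tends to a product of two GUE Tracy–Widom laws when first $T\to\infty$ and then $a\to\infty$. We prove that the law factorizes at every finite time with error $O(a^{-2})$. The bound is uniform from critical to macroscopic shocks, its order is optimal, and it holds for ASEP with any asymmetry. We deduce the GUE×GUE and GOE×GOE laws at macroscopic shocks in ASEP, and the limit law of the second class particle there.

## 1. Introduction

Fix $q\in[0,1)$. In ASEP, particles jump right at rate $R=1/(1-q)$ and left at rate $L=qR$, subject to exclusion. TASEP is the case $q=0$. For an integer $A\ge1$, consider the initial data of [N1]:
$$x_n(0)=-n\quad(-A\le n\le0),\qquad x_n(0)=-n-A\quad(n\ge1).\tag{1}$$
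At time $T>A$ two rarefaction fans meet at the origin, where the density jumps by $A/T$. Put
$$a=A/T^{2/3}.$$
The shock is critical for $a\asymp1$ and macroscopic for $a\asymp T^{1/3}$.

### 1.1 Previous results

**Iterated limits.** For TASEP, [N1, Theorem 2.1] bounds the distance between the $T\to\infty$ limit law and the product law. After optimizing its parameters, the bound is $a^{-1/3}$ up to logarithms. As noted there, this limit law is a two-point function of the Airy$_2$ process $\mathcal A_2$, for which more is known [AvM, W]:
$$\mathbb P(\mathcal A_2(0)\le s_1,\ \mathcal A_2(r)\le s_2)=F_{\rm GUE}(s_1)F_{\rm GUE}(s_2)+\frac{F'_{\rm GUE}(s_1)F'_{\rm GUE}(s_2)}{r^2}+O(r^{-4}).\tag{2}$$
Quastel and Rahman [QR] treated the iterated limit for flat TASEP. The convergence of ASEP to the KPZ fixed point [QS, ACH1, ACH2] makes such iterated limits available for $q>0$. These results all send $T\to\infty$ with $a$ fixed.

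**Stronger shocks in TASEP.** Product laws at macroscopic shocks were proved in [FN1] and [N1, Theorem 2.2]. The second class particle was treated in [FGN, FN2], and Bufetov and Ferrari [BF] also covered intermediate scales. These are limit theorems without rates, and they use the last passage structure of TASEP.

**Stronger shocks in ASEP.** Nejjar [N2, N3] treated hard shocks, where the density jumps from $0$ to $1$. The product law of [N2] holds in an iterated limit, or for particle labels $T^\nu$ with $\nu<3/7$. I know of no earlier product law for $q>0$ at a macroscopic shock between two densities in $(0,1)$.

### 1.2 New results

Let $H(z,t)$ be the number of particles to the right of $z$ at time $t$, for ASEP started with exactly the sites $\le0$ occupied. Put
$$\Lambda(z,t)=\frac{(t-z)^2}{4t},\qquad \sigma(v)=\Big(\frac{1-v^2}{4}\Big)^{2/3}.$$
Fix $\varepsilon\in(0,1)$. Unless indicated otherwise, constants $C,c>0$ depend only on $q$ and $\varepsilon$.

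**Theorem 1.** Start ASEP from (1). Let $T\ge1$, $n\ge1$ and $y\in\mathbb Z$, with $|y|+A+1\le(1-\varepsilon)T$. Then
$$\Big|\mathbb P(x_n(T)\ge y)-\mathbb P\big(H(y+A,T)\ge n\big)\,\mathbb P\big(H(y-A-1,T)\ge n+A+1\big)\Big|\le \frac{C}{a^2}.\tag{3}$$
Define
$$s_+=\frac{\Lambda(y+A,T)-n}{\sigma(\frac{y+A}T)\,T^{1/3}},\qquad s_-=\frac{\Lambda(y-A,T)-A-n}{\sigma(\frac{y-A}T)\,T^{1/3}}.$$
If $|s_\pm|\le S$, then
$$\big|\mathbb P(x_n(T)\ge y)-F_{\rm GUE}(s_+)F_{\rm GUE}(s_-)\big|\le Ca^{-2}+C_ST^{-1/3}.\tag{4}$$
For every $q$, the term $a^{-2}$ cannot be replaced in (3) or (4) by a function that is $o(a^{-2})$.

With the parameters of [N1, Theorem 2.1], one has $s_+\to s$ and $s_-\to s-2^{4/3}u$. Theorem 1 also allows $a=a(T)\to\infty$ at any speed up to the macroscopic one. Taking $A=\lfloor\beta T\rfloor$ extends the GUE×GUE law of [FN1] to ASEP.

The main step is the following decoupling estimate. To my knowledge, it and (3) are new even for TASEP.

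**Theorem 2.** Let $T\ge1$, and let $y_1<y_2$ be integers with $|y_i|\le(1-\varepsilon)T$. Put $X^i=H(y_i,T)$. For all $m_1,m_2$,
$$0\le \operatorname{Cov}\big(\mathbf 1_{X^1\ge m_1},\mathbf 1_{X^2\ge m_2}\big)\le \frac{CT^{4/3}}{(y_2-y_1)^2},\qquad 0\le\operatorname{Cov}(X^1,X^2)\le\frac{CT^2}{(y_2-y_1)^2}.$$

A *profile* is a function $h:\mathbb Z\to\mathbb Z$ such that $h(z-1)-h(z)\in\{0,1\}$. This difference is the occupation variable of site $z$. Under the dynamics, $h(z,t)-h(z,0)$ is the net current from $z$ to $z+1$.

**Theorem 3.** Let $0<\rho_-<\rho_+<1$, and let the initial profile be deterministic with $h(z,0)=-\rho_\pm z+O(1)$ for $\pm z\ge0$. Put $v_*=1-\rho_--\rho_+$ and $\sigma_\pm=(\rho_\pm(1-\rho_\pm))^{2/3}$. Then for $x,\xi\in\mathbb R$,
$$\lim_{T\to\infty}\mathbb P\Big(h(\lfloor v_*T+xT^{1/3}\rfloor,T)\ge\rho_-\rho_+T+\xi T^{1/3}\Big)=\prod_\pm F_{\rm GOE}\Big(-\frac{2^{2/3}(\xi+\rho_\pm x)}{\sigma_\pm}\Big).$$

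**Theorem 4.** Replace the initial content of site $0$ by a second class particle, and let $Q(T)$ be its position.

(a) For the data (1), with $A/T^{2/3}\to\infty$ and $A\le(1-\varepsilon)T$,
$$\frac{A\,Q(T)}{\sigma(A/T)\,T^{4/3}}\Rightarrow\chi_+-\chi_-,$$
where $\chi_\pm$ are independent with law $F_{\rm GUE}$.

(b) For the data of Theorem 3,
$$\frac{Q(T)-v_*T}{T^{1/3}}\Rightarrow\frac{\sigma_-Y_--\sigma_+Y_+}{2^{2/3}(\rho_+-\rho_-)},$$
where $Y_\pm$ are independent with law $F_{\rm GOE}$.

The optimality in Theorem 1 concerns the uniform bound. We do not prove a matching lower bound along each sequence $a(T)$.

### 1.3 Method

ASEP with $q>0$ has no exact last passage representation, so we replace geodesics by a barrier argument (Lemma 8). It shows that if two step solutions share their clocks in a cone, then with high probability their distance in a slightly narrower cone does not grow when time doubles.

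We iterate this over dyadic times inside a resampling formula for the covariance. Only times up to order $T/a^3$ contribute appreciably. They move each height by about $T^{1/3}/a$. Two independent heights both lie that close to their thresholds with probability $O(a^{-2})$.

The dyadic scheme is modelled on geodesic localization in last passage percolation [BSS2]. Locality of ASEP on the KPZ scale is also used in [ACS], where it comes from second class particle bounds.

## 2. Setup and quoted results

A *clock field* consists of independent Poisson processes of up rings (rate $R$) and down rings (rate $L$) at each $z\in\mathbb Z$. A ring at $z$ acts by
$$\text{up: } h(z)\leftarrow\min\{h(z-1),h(z+1)+1\},\qquad \text{down: } h(z)\leftarrow\max\{h(z-1)-1,h(z+1)\}.$$
We call the evolving profile a *solution*. Driving several solutions by one field is the basic coupling. Let $H(x,\tau;z,t)$ be the solution started from the wedge $(x-z)_+$ at time $\tau$, so that $H(z,t)=H(0,0;z,t)$.

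We use three standard properties.

**(P1)** The updates are monotone and commute with adding constants. By attractiveness, they also preserve the property that $g-f$ is nondecreasing in $z$.

**(P2)** Every solution satisfies $h(z,t)\le h(x,\tau)+H(x,\tau;z,t)$. Moreover, $H(x,\tau;z,t)-(x-z)_+$ lies between $0$ and the number of up rings at $z$ during $(\tau,t]$.

**(P3)** Heights increase with the up rings and decrease with the down rings. By the Harris inequality, increasing functions of heights are therefore nonnegatively correlated.

We also use the following results from the literature.

**(Q1) Colour–position symmetry** [AAV, BB]. For fixed $y$ and $T$,
$$(H(x,0;y,T))_{x\in\mathbb Z}\overset d=(H(y-x,T))_{x\in\mathbb Z}.$$
Indeed, $H(x,0;y,T)=\#\{i\le x:\pi(i)>y\}$, where $\pi$ is the permutation given by multispecies ASEP started from the identity. The cited result says that $\pi\overset d=\pi^{-1}$. The reflection $i\mapsto y+1-i$ then gives the display.

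**(Q2) The Borodin–Olshanski identity** [BO, main theorem and §3.5]. Fix an integer $x\ge0$. Let $W_k$ be the largest eigenvalue of $M^*M$, where $M$ is a $(k+x)\times k$ standard complex Gaussian matrix. Put $F_k(T)=\mathbb P(W_k\le T)$ and $F_0=1$.

There is a random set $\mathcal Z\subset\mathbb Z_{\ge0}$ whose minimum $\zeta$ satisfies $\mathbb P(\zeta\ge k)=F_k(T)$, and such that for $q>0$ and $k\in\mathbb Z$,
$$\mathbb E\prod_{i\ge0}\frac1{1+q^{H(x,T)+i-k}}=\mathbb E\prod_{z\in\mathcal Z}\frac1{1+q^{z-k}}.$$
(The range of $i$ is normalized by the case $T=0$. A shift by one would not affect our argument.) For $q=0$, one has $H(x,T)\overset d=\zeta$ [J1].

**(Q3) Wishart estimates.** Put $\mu_k=(\sqrt k+\sqrt{k+x})^2$ and $\nu_k=\mu_k^{1/2}\big(k^{-1/2}+(k+x)^{-1/2}\big)^{1/3}$. Uniformly for bounded $x/k$:

- $\mathbb P(|W_k-\mu_k|\ge uk^{1/3})\le Ce^{-cu^{3/2}}$ for $0\le u\le k^{2/3}$ [LR, Theorem 2].
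- $\mathbb P(W_k\le\mu_k-uk^{1/3})\ge ce^{-Cu^3}$ for $0\le u\le ck^{2/3}$ [BGHK, Theorem 2].
- $\mathbb P(W_k\le\mu_k+s\nu_k)=F_{\rm GUE}(s)+O_S(k^{-1/3})$ for $|s|\le S$ [EK].

In [EK] the rate is $k^{-2/3}$, for a centering that differs by $O(1)$, along sequences where $x/k$ converges. The weaker uniform form above follows by passing to subsequences.

**(Q4) KPZ limits** [ACH1], [ACH2, Theorem 2.10]. Fix $\rho\in(0,1)$. Put $v=1-2\rho$, $\sigma=\sigma(v)$ and $z_u=\lfloor vT+2\sigma^{1/2}uT^{2/3}\rfloor$. In finite-dimensional distributions,
$$\frac{\Lambda(z_u,T)-H(z_u,T)}{\sigma T^{1/3}}\Rightarrow\mathcal A_2(u).$$
Let $h^\rho$ be the solution started from $\lfloor-\rho z\rfloor$. For any integers $y=y_T$,
$$\frac{\rho(1-\rho)T-\rho y-h^\rho(y,T)}{\sigma T^{1/3}}\Rightarrow\sup_u\big(\mathcal A_2(u)-u^2\big).$$
The choice of $y_T$ is immaterial by translation invariance and (P1). The supremum has distribution function $F_{\rm GOE}(2^{2/3}\,\cdot)$ [J2].

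We need (Q4) only for Theorems 3 and 4(b) and for the optimality statement.

## 3. Estimates for one solution

**Lemma 5.** Let $T\ge1$ and $|x|\le(1-\varepsilon)T$. Write $H=H(x,T)$ and $\Lambda=\Lambda(x,T)$.

(a) $\mathbb P(|H-\Lambda|>\lambda T^{1/3})\le Ce^{-c\lambda}$ for all $\lambda>0$.

(b) $\mathbb P(H=k)\le CT^{-1/3}$ for all $k$.

(c) $\mathbb P\big(H\ge\Lambda-s\sigma(x/T)T^{1/3}\big)=F_{\rm GUE}(s)+O_S(T^{-1/3})$ for $|s|\le S$.

Tail bounds of type (a), and the idea of using (Q2) to transfer estimates from TASEP, appear in [ACG].

*Proof.* By (P2) we may assume $T$ is large. Particle–hole symmetry gives $H(-x,T)\overset d=H(x,T)+x$, so we may assume $x\ge0$. We first prove the three statements for $\zeta$.

Regard $k$ as a real variable and put $v=x/T$. At $k=\Lambda\asymp T$,
$$\mu_k=T,\qquad \partial_k\mu_k=\frac4{1-v^2},\qquad \nu_k=\Big(\frac{4T}{1-v^2}\Big)^{1/3}.$$
Thus (Q3) gives (c), and it gives (a) for $\lambda\le cT^{2/3}$. Since $\zeta\ge0$ is stochastically dominated by a Poisson variable of mean $T$, (a) extends to all $\lambda$.

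For (b), we show that $F_k(T)$ is log-concave in $k$. Put
$$D_k(T)=\det\Big(\int_0^1t^{i+j+x}e^{-Tt}\,dt\Big)_{0\le i,j<k}.$$
Andréief's identity gives $F_k=T^{k(k+x)}D_k\big/\prod_{j<k}j!\,(j+x)!$. The Desnanot–Jacobi identity gives the Toda relation $D_{k+1}D_{k-1}=D_kD_k''-(D_k')^2$. Hence
$$\frac{F_{k+1}F_{k-1}}{F_k^2}=1+\frac{T^2}{k(k+x)}\,\frac{d^2}{dT^2}\log F_k(T).$$
The eigenvalue density is proportional to $\prod_{i<j}(t_i-t_j)^2\prod_i t_i^xe^{-t_i}$, which is log-concave on the ordered chamber. By Prékopa's theorem, $F_k$ is log-concave in $T$. So the last display is at most $1$.

It follows that $G_k=-\log F_k(T)$ is nonnegative and convex in $k$. With $r=\lceil T^{1/3}\rceil$,
$$\mathbb P(\zeta=k)=F_k-F_{k+1}\le F_k(G_{k+1}-G_k)\le F_kG_{k+r}/r.$$
Write $k=\Lambda+uT^{1/3}$. If $u\le T^{1/6}$, then (a), the lower bound in (Q3), and monotonicity in $k$ give
$$F_kG_{k+r}\le Ce^{-cu_+}(1+u_+^3)\le C.$$
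If $u>T^{1/6}$, then (a) alone suffices. This proves (b) for $\zeta$, and so proves the lemma for $q=0$.

Now let $q>0$. Put $\phi(j)=\prod_{i\ge0}(1+q^{i+j})^{-1}$ and $\Pi_k=\prod_{z\in\mathcal Z}(1+q^{z-k})^{-1}$. Since $\phi(\zeta-k)\le\Pi_k\le(1+q^{\zeta-k})^{-1}$, we have
$$|\phi(j)-\mathbf 1_{j\ge0}|\le Cq^{|j|},\qquad|\Pi_k-\mathbf 1_{\zeta\ge k}|\le Cq^{|\zeta-k|}.\tag{5}$$
The function $\phi$ is strictly increasing, so (Q2) gives
$$(\phi(0)-\phi(-1))\,\mathbb P(H=k)\le\mathbb E[\phi(H-k)-\phi(H-k-1)]=\mathbb E[\Pi_k-\Pi_{k+1}]\le C\,\mathbb Eq^{|\zeta-k|}.$$
This transfers (b) to $H$. Summing over $k$ with $|k-\Lambda|>\lambda T^{1/3}$ transfers (a). Finally, (Q2), (5) and (b) give
$$|\mathbb P(H\ge k)-\mathbb P(\zeta\ge k)|\le C\,\mathbb Eq^{|H-k|}+C\,\mathbb Eq^{|\zeta-k|}\le CT^{-1/3},$$
which transfers (c). ∎

The next proof is a chaining argument of the kind used in [BSS1].

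**Lemma 6.** For $\tau\ge1$, $\lambda>0$ and an interval $I\subset[-1+\varepsilon,1-\varepsilon]$,
$$\mathbb P\Big(\sup_{\tau\le t\le2\tau,\ z\in tI\cap\mathbb Z}|H(z,t)-\Lambda(z,t)|>\lambda\tau^{1/3}\Big)\le C(1+|I|\tau^{1/3})e^{-c\lambda}.$$

*Proof.* By a union bound, it suffices to prove the bound $Ce^{-c\lambda}$ on a tube
$$U=\{(z,t):\tau\le t\le2\tau,\ |z-vt|\le\tau^{2/3}\},\qquad v\in I.$$
We may assume $\lambda\ge1$ and, by (P2), $\tau\ge16$.

The function $\ell(z,t)=\Lambda(z,t)-(z-vt)^2/(4t)$ is linear. For space-time points $p,p'$, put $d(p;p')=H(p;p')-\ell(p'-p)$. By (P2), $d$ satisfies the triangle inequality. If $p'-p=(z,t)$ with $t\ge1$ and $|z-vt|=O(t^{2/3})$, then
$$\mathbb P(|d(p;p')|>\lambda t^{1/3})\le Ce^{-c\lambda}.\tag{6}$$
This follows from Lemma 5(a) for large $t$, and from (P2) for bounded $t$.

Choose $J$ with $\tau/16<2^J\le\tau/8$. For $p=(z,t)\in U$ and $0\le i\le J$, set
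$$t_i^-=2^i(\lfloor2^{-i}t\rfloor-1),\qquad t_i^+=2^i(\lceil2^{-i}t\rceil+1),$$
$$p_i^\pm=\Big(\Big\lfloor vt_i^\pm+2^{2i/3}\lfloor2^{-2i/3}(z-vt)\rfloor\Big\rfloor,\ t_i^\pm\Big).$$
The points $0,p_J^-,\dots,p_0^-,p,p_0^+,\dots,p_J^+$ are in increasing time order. Between $p_i^\pm$ and $p_{i+1}^\pm$ the time gap lies in $[2^i,2^{i+2}]$, and (6) applies. As $p$ ranges over $U$, there are at most $C2^{5(J-i)/3}$ such pairs.

Take $C_1$ large. Outside an event of probability $Ce^{-c\lambda}$, the following hold for all $p\in U$.

- Each level-$i$ pair has $d\le(\lambda+C_1(J-i))2^{i/3}$.
- $|d(0;p_J^\pm)|\le\lambda\tau^{1/3}$.
- $d(p_0^-;p)$ and $d(p;p_0^+)$ are at most $C\lambda\tau^{1/3}$.

The last item uses (P2) and a union bound over $O(\tau^2)$ Poisson variables of bounded mean. Summing along the chain shows that $d(0;p)$ and $d(p;p_J^+)$ are at most $C\lambda\tau^{1/3}$. Therefore also
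$$d(0;p)\ge d(0;p_J^+)-d(p;p_J^+)\ge-C\lambda\tau^{1/3}.$$
Since $|\Lambda-\ell|\le\tau^{1/3}$ on $U$, the lemma follows. ∎

## 4. The minimum of two solutions

The TASEP evolution commutes with taking minima. For ASEP we have the following substitute. Its proof combines a dynamics on the labels of second class particles, as in [BS], with Gärtner's transform [G].

**Lemma 7.** Let $f_0,g_0$ be deterministic profiles with $g_0-f_0$ nondecreasing. Let $f,g,w$ be the solutions started from $f_0$, $g_0$ and $f_0\wedge g_0$, driven by one field. Then $w\le f\wedge g$, the difference $w-f$ is nondecreasing in $z$, and $w-g$ is nonincreasing in $z$. Moreover, with all functions evaluated at a fixed point $(z,t)$, every integer $r\ge1$ satisfies
$$\mathbb P\big(w\le f\wedge g-r\ \big|\ f,g\big)\le\frac{q^{\,r+|f-g|}}{1-q}.\tag{7}$$

*Proof.* The first assertions follow from (P1). For (7) we may suppress the rings outside a finite interval, because the three values at $(z,t)$ stabilize almost surely as the interval grows.

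The function $D_t=g(\cdot,t)-f(\cdot,t)$ has increments in $\{0,1\}$, and its range does not depend on $t$. It is the sum of the nondecreasing functions $w-f$ and $g-w$. So $w-f$ is constant on the level sets of $D_t$, and we can write
$$w(z,t)-f(z,t)=N_t(D_t(z)),\qquad N_0(j)=j\wedge0.$$
Consider a ring at $z$, and let $j=D(z)$ just before it.

Suppose first that the level set $\{D=j\}$ is not $\{z\}$. Then every value of $D$ is attained at a site other than $z$, where nothing changes. So $N$ does not change.

Suppose instead that the level set is $\{z\}$; we then call $j$ *active*. The sites $z,z+1$ are both occupied for $f$ and both empty for $g$, so $f$ and $g$ do not change. Only $N(j)$ can change:

- It increases by one at rate $R$ if $N(j-1)=N(j)=N(j+1)-1$.
- It decreases by one at rate $L$ if $N(j-1)+1=N(j)=N(j+1)$.

If $q=0$, the concave function $N_0$ never moves, and (7) holds. Assume $q>0$.

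The pair $(f,g)$ is an autonomous Markov chain, and no transition changes both $(f,g)$ and $N$. So, given the whole path of $(f,g)$, the process $N$ is the time-inhomogeneous chain with the above moves at the active indices. Let $e_t(j)$ be the conditional expectation of $q^{N_t(j)}$. Checking the four local patterns of $N$, and using $L=qR$, gives
$$\partial_te_t(j)=\mathbf 1_{j\text{ active}}\,\big[Le_t(j-1)+Re_t(j+1)-(R+L)e_t(j)\big].$$
Only finitely many indices are ever active, and the off-diagonal coefficients are nonnegative. The function $1+q^j$ is a stationary solution that dominates $e_0(j)=\max(1,q^j)$. Hence $e_t(j)\le1+q^j$.

Take $j=D_t(z)$ and divide by $\max(1,q^j)$. This gives
$$\mathbb E\big[q^{-(f\wedge g-w)}-1\ \big|\ f,g\big]\le q^{|f-g|}.$$
The integrand is nonnegative, so Markov's inequality proves (7). ∎

## 5. Propagation inside a cone

For two solutions $h,\tilde h$ and an interval $I$, put
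$$\|h-\tilde h\|_{t,I}=\max_{z\in tI\cap\mathbb Z}|h(z,t)-\tilde h(z,t)|,$$
where an empty maximum is $0$.

**Lemma 8.** Let $\tau\ge1$, $\delta>0$ and $[\alpha,\beta]\subset[-1+\varepsilon,1-\varepsilon]$, with $\beta-\alpha\ge2\delta$. Let $\omega,\tilde\omega$ be clock fields, coupled in any way such that they agree on $\{(z,t):\tau<t\le2\tau,\ \alpha t\le z\le\beta t\}$. Let $h,\tilde h$ be the corresponding copies of $H$. Then
$$\mathbb P\Big(\|h-\tilde h\|_{2\tau,[\alpha+\delta,\beta-\delta]}>\|h-\tilde h\|_{\tau,[\alpha,\beta]}\Big)\le Ce^{-c\delta^2\tau^{2/3}}.$$

*Proof.* We may assume that $\delta\tau^{1/3}$ is large. Let
$$\mathcal D=\{(z,t):\tau\le t\le2\tau,\ z\in\mathbb Z\cap[\alpha t,\beta t]\}.$$
Its *left side* consists of its points with $z\le\alpha t+1$, and its *right side* of those with $z\ge\beta t-1$. Put $y_-=\lceil2\tau(\alpha+\delta)\rceil$ and $y_+=\lfloor2\tau(\beta-\delta)\rfloor$.

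*Step 1: two barriers.* Let $b=\lfloor\varepsilon\delta\tau/2\rfloor$. Using $\omega$, define
$$g^+(z,t)=H(b,0;z,t)-\big\lfloor\tfrac b2(1-\beta+\tfrac\delta2)\big\rfloor,\qquad g^-(z,t)=H(-b,0;z,t)+\big\lfloor\tfrac b2(1-\alpha-\tfrac\delta2)\big\rfloor.$$
We have $\Lambda(z\mp b,t)-\Lambda(z,t)=\pm\frac b2(1-\frac zt)+\frac{b^2}{4t}$. So, up to $O(1)$, the deterministic approximations of $g^+-\Lambda$ and $g^--\Lambda$ are
$$\frac b2\Big(\beta-\frac\delta2-\frac zt\Big)+\frac{b^2}{4t}\qquad\text{and}\qquad\frac b2\Big(\frac zt-\alpha-\frac\delta2\Big)+\frac{b^2}{4t}.$$
Here $0\le b^2/(4t)\le b\delta/8$. The first expression is at most $-b\delta/8+O(1)$ on the right side, and at least $b\delta/4$ at $(y_+,2\tau)$. The second satisfies the same bounds on the left side and at $(y_-,2\tau)$.

Apply Lemma 6, with $\varepsilon/2$ in place of $\varepsilon$, to each of $g^\pm,h,\tilde h$ at these points. This involves boundedly many velocity intervals, each of length $O(\delta)$. Take the tolerance to be $b\delta/32\asymp\delta^2\tau$. Outside an event of probability $Ce^{-c\delta^2\tau^{2/3}}$, we obtain
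$$g^+\le\tilde h\text{ on the right side},\qquad g^-\le\tilde h\text{ on the left side},\tag{8}$$
$$g^\pm(y_\pm,2\tau)\ge h(y_\pm,2\tau)+b\delta/8.\tag{9}$$

*Step 2: the barriers have no effect in the middle.* Let $w^+$ be the $\omega$-solution started from $g^+\wedge h$ at time $0$. Let $w$ be the one started from $w^+\wedge g^-$. Then $w\le\min(g^-,h,g^+)$.

Both ordered pairs $(g^+,h)$ and $(w^+,g^-)$ satisfy the hypothesis on $(f,g)$ in Lemma 7. Use (7), (9) and $w^+\le h$. After discarding a further event of probability at most $Cq^{b\delta/8}\le Ce^{-c\delta^2\tau}$, we have
$$w^+(y_+,2\tau)=h(y_+,2\tau),\qquad w(y_-,2\tau)=w^+(y_-,2\tau).$$
At time $2\tau$, the function $w^+-h$ is nonpositive and nonincreasing, so it vanishes for $z\le y_+$. Likewise $w-w^+$ is nonpositive and nondecreasing, so it vanishes for $z\ge y_-$. Thus
$$w(z,2\tau)=h(z,2\tau)\qquad(y_-\le z\le y_+).\tag{10}$$

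*Step 3: comparison.* Let $M=\|h-\tilde h\|_{\tau,[\alpha,\beta]}\ge0$. We claim that $w-M\le\tilde h$ on $\mathcal D$. This holds at time $\tau$ because $w\le h$. It holds on the sides by (8).

If the claim failed, there would be a first violation $(z,t)$, with $t>\tau$ and $\alpha t+1<z<\beta t-1$. Just before $t$, the inequality holds at $z-1$, $z$ and $z+1$. Both solutions receive the same ring at $(z,t)$, or none. The update is monotone, which is a contradiction.

By (10), $h-\tilde h\le M$ on $[y_-,y_+]$ at time $2\tau$. Exchanging $\omega$ and $\tilde\omega$ completes the proof. ∎

## 6. Proof of Theorem 2

The lower bounds follow from (P3). Write $X^i(\pi)$ for $H(y_i,T)$ computed from a field $\pi$.

**Scales.** Put $v_i=y_i/T$ and $\theta=\varepsilon(v_2-v_1)/4\le\varepsilon/2$. We must prove the upper bounds $C\theta^{-2}T^{-2/3}$ and $C\theta^{-2}$. If $\theta^3T<1$, the first is trivial and the second follows from Lemma 5(a).

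Otherwise, choose the integer $K\ge0$ so that $t_0=2^{-K}T$ satisfies $1\le\theta^3t_0<2$. For $0\le k\le K$, set
$$t_k=2^kt_0,\qquad \theta_k=(7/8)^k\theta,\qquad r_k=2^kt_0^{1/3}\ge1.$$
For two fields $\pi,\tilde\pi$, with copies $h,\tilde h$ of $H$, put
$$\Delta^i_k(\pi,\tilde\pi)=\|h-\tilde h\|_{t_k,[v_i-\theta_k,\,v_i+\theta_k]}.$$
In particular, $|X^i(\pi)-X^i(\tilde\pi)|\le\Delta_K^i(\pi,\tilde\pi)$.

Let $\kappa=(7/8)^22^{2/3}>1$. For any coupling of two fields, Lemma 6 gives
$$\mathbb P(\Delta_k^i>r_k)\le C2^{k/3}e^{-c2^{2k/3}}\le Ce^{-c\kappa^k}.\tag{11}$$
Let $V^i=\{(z,t):t>0,\ |z-v_it|\le\theta t\}$. If the fields agree on $V^i$ during $(t_{k-1},t_k]$, then Lemma 8 with $\delta=\theta_{k-1}/8$ gives
$$\mathbb P(\Delta_k^i>\Delta_{k-1}^i)\le Ce^{-c\kappa^k}.\tag{12}$$

**Resampling.** The line $z=(v_1+v_2)t/2$ strictly separates $V^1$ from $V^2$. Partition $\mathbb Z\times(0,T]$ into blocks as follows.

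- The single block of level $0$ is $\mathbb Z\times(0,t_0]$.
- For $1\le j\le K$, the line cuts $\mathbb Z\times(t_{j-1},t_j]$ into two blocks of level $j$.

Order the blocks so that their levels are nondecreasing.

Let $\omega,\omega'$ be independent fields. For a block $B$, let $\omega^B$ be $\omega$ with its rings in $B$ replaced by those of $\omega'$. Define $\omega^{<B}$ by making this replacement in all blocks before $B$, and $\omega^{\le B}$ by making it in $B$ as well. For square-integrable $\Phi,\Psi$,
$$\operatorname{Cov}(\Phi,\Psi)=\frac12\sum_B\mathbb E\Big[\big(\Phi(\omega)-\Phi(\omega^B)\big)\big(\Psi(\omega^{<B})-\Psi(\omega^{\le B})\big)\Big].\tag{13}$$
This is a form of Chatterjee's identity [Ch]. To prove it, telescope $\mathbb E[\Phi(\omega)(\Psi(\omega)-\Psi(\omega'))]$ over the blocks. Then symmetrize the term of $B$ by exchanging $\omega$ and $\omega'$ on $B$.

Fix a block $B$ of level $j$, and write
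$$(\pi^1,\tilde\pi^1)=(\omega,\omega^B),\qquad(\pi^2,\tilde\pi^2)=(\omega^{<B},\omega^{\le B}).$$
The two fields of each pair differ only on $B$. All four fields equal $\omega$ after time $t_j$. If $j\ge1$, choose $i_*\in\{1,2\}$ with $B\cap V^{i_*}=\emptyset$.

**Independent reference heights.** Take further independent fields $\xi_k^i$, for $0\le k\le K$ and $i=1,2$. Let $\omega_k^i$ equal $\omega$ on $V^i\cap\{t>t_k\}$, and $\xi_k^i$ elsewhere. Put $X_k^i=X^i(\omega_k^i)$, which has the law of $X^i$.

Let $\mathcal G_k$ be generated by $\omega'$, by $\omega$ up to time $t_k$, and by the fields $\xi_l^i$ with $l<k$. Since $V^1$ and $V^2$ are disjoint,
$$X_k^1,\quad X_k^2\quad\text{and}\quad\mathcal G_k\quad\text{are mutually independent.}\tag{14}$$

**Bad scales.** For $\max(j,1)\le k\le K$, let $E_k$ be the event that at least one of the following occurs.

1. $j\ge1$ and $\Delta_k^{i_*}(\pi^{i_*},\tilde\pi^{i_*})>\Delta_{k-1}^{i_*}(\pi^{i_*},\tilde\pi^{i_*})$.
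2. $\Delta_k^i(\pi,\omega_l^i)>\Delta_{k-1}^i(\pi,\omega_l^i)$ for some $i$, some $\pi\in\{\pi^i,\tilde\pi^i\}$ and some $j\le l<k$.
3. $k>j$ and $\Delta_{k-1}^i(\pi,\omega_{k-1}^i)>r_{k-1}$ for some $i$ and some $\pi\in\{\pi^i,\tilde\pi^i\}$.

If $j=0$, also let $E_0$ be the whole probability space.

These conditions involve only times up to $t_k$, and only reference fields of index below $k$. Hence $E_k\in\mathcal G_k$. In conditions 1 and 2, the two fields agree on the relevant cone during $(t_{k-1},t_k]$. So (11) and (12) give
$$\mathbb P(E_k)\le C(k+1)e^{-c\kappa^k}.\tag{15}$$

Suppose no $E_k$ occurs. Then $j\ge1$, and $\Delta^{i_*}_{j-1}(\pi^{i_*},\tilde\pi^{i_*})=0$ because these two fields agree up to time $t_{j-1}$. Condition 1 never occurs, so this distance stays $0$. Thus $X^{i_*}(\pi^{i_*})=X^{i_*}(\tilde\pi^{i_*})$.

Otherwise, let $k$ be the largest index for which $E_k$ occurs, and suppose $k<K$. Condition 3 fails at scale $k+1$, and condition 2 with $l=k$ fails at every scale above $k$. Therefore
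$$|X^i(\pi)-X_k^i|\le r_k\qquad\text{for } i=1,2\text{ and }\pi\in\{\pi^i,\tilde\pi^i\}.\tag{16}$$

**Summation.** Take $\Phi=\mathbf 1_{X^1\ge m_1}$ and $\Psi=\mathbf 1_{X^2\ge m_2}$ in (13). If the integrand for $B$ is nonzero, then for both $i$ exactly one of $X^i(\pi^i)$ and $X^i(\tilde\pi^i)$ is at least $m_i$. In particular some $E_k$ occurs. If the largest such index is $k<K$, then (16) forces $|X_k^i-m_i|\le r_k$ for both $i$.

By (14) and Lemma 5(b),
$$\mathbb P\big(E_k,\ |X_k^1-m_1|\le r_k,\ |X_k^2-m_2|\le r_k\big)\le C\,\mathbb P(E_k)\,r_k^2T^{-2/3}.$$
For $k=K$, the right side bounds $\mathbb P(E_K)$ itself, because $r_K\ge T^{1/3}$. There are $2k+1$ blocks of level at most $k$. So (13) and (15) give
$$\operatorname{Cov}(\Phi,\Psi)\le C\Big(\frac{t_0}T\Big)^{2/3}\sum_{k\ge0}(k+1)^24^ke^{-c\kappa^k}\le C\theta^{-2}T^{-2/3}.$$

Now take $\Phi=X^1$ and $\Psi=X^2$. The integrand vanishes if no $E_k$ occurs. By (16), it is at most $4r_k^2$ if the largest bad index is $k<K$. By Hölder's inequality and Lemma 5(a), the event $E_K$ contributes at most
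$$CT^{2/3}\,\mathbb P(E_K)^{1/2}\le Cr_K^2\,\mathbb P(E_K)^{1/2}.$$
The same summation gives $\operatorname{Cov}(X^1,X^2)\le Ct_0^{2/3}\le C\theta^{-2}$. ∎

## 7. Shocks

Given an initial profile $h_0$, define
$$g_0(z)=h_0(z\wedge(-1)),\qquad f_0(z)=h_0(z\vee(-1))+(-1-z)_+.$$
Thus $g_0$ empties the sites $\ge0$, and $f_0$ fills the sites $\le-1$. We have $h_0=f_0\wedge g_0$, and $g_0-f_0$ is nondecreasing. So Lemma 7 applies to the corresponding solutions $f$, $g$ and $w=h$.

### Proof of Theorem 1

For the data (1), normalize $h_0(-1)=0$. Then $x_n(T)\ge y$ if and only if $h(y-1,T)\ge n$. Moreover,
$$g(z,t)=H(-A-1,0;z,t),\qquad f(z,t)=H(A,0;z,t)-A-1.$$
Put $U=g(y-1,T)-n$ and $V=f(y-1,T)-n$. By (Q1),
$$(U,V)\overset d=\big(H(y+A,T)-n,\ H(y-A-1,T)-n-A-1\big).$$
Theorem 2 therefore gives, for all $i,j$,
$$0\le\mathbb P(U\ge i,V\ge j)-\mathbb P(U\ge i)\,\mathbb P(V\ge j)\le Ca^{-2}.\tag{17}$$
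Take differences in $i$ and $j$, and use Lemma 5(b) and $a\le T^{1/3}$. This gives
$$\mathbb P(U=i,V=j)\le CT^{-2/3}+Ca^{-2}\le Ca^{-2}.$$
Apply Lemma 7 on the event $\{U=i,V=j\}$, with $r=\min(i,j)+1$. We get
$$0\le\mathbb P(U\ge0,V\ge0)-\mathbb P(x_n(T)\ge y)\le\sum_{i,j\ge0}\mathbb P(U=i,V=j)\,\frac{q^{\max(i,j)+1}}{1-q}\le Ca^{-2}.$$
Together with (17), this proves (3). Lemma 5(c) then gives (4), since the shifts by one change $s_-$ by only $O_S(T^{-1/3})$.

For optimality, fix $a>0$ and $s\in\mathbb R$. Take $A=\lfloor aT^{2/3}\rfloor$ and $y=0$, and choose $n$ so that $s_+=s_-\to s$. By Lemma 7, $f\wedge g-h$ is tight at $(-1,T)$. So (Q1), (Q4) and (2) give
$$\lim_{T\to\infty}\mathbb P(x_n(T)\ge0)=\mathbb P\big(\mathcal A_2(0)\le s,\ \mathcal A_2(2^{2/3}a)\le s\big)=F_{\rm GUE}(s)^2+\frac{F'_{\rm GUE}(s)^2}{2^{4/3}a^2}+O(a^{-4}).$$
The products in (3) and (4) both tend to $F_{\rm GUE}(s)^2$. Hence no bound of order $o(a^{-2})$ is possible. ∎

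### Proof of Theorem 3

Let $y=\lfloor v_*T+xT^{1/3}\rfloor$. For a real number $m$, define
$$\mathcal R_\pm(m)=\frac{\rho_\pm(1-\rho_\pm)T-\rho_\pm y-m}{\sigma_\pm T^{1/3}}=\frac{\rho_-\rho_+T-\rho_\pm xT^{1/3}-m}{\sigma_\pm T^{1/3}}+O(T^{-1/3}).$$
Write $h_+=f(y,T)$ and $h_-=g(y,T)$. We claim that for all real $b_\pm$,
$$\mathbb P\big(\mathcal R_+(h_+)\le b_+,\ \mathcal R_-(h_-)\le b_-\big)\to F_{\rm GOE}(2^{2/3}b_+)\,F_{\rm GOE}(2^{2/3}b_-).\tag{18}$$
By Lemma 7, $h_+\wedge h_--h(y,T)$ is tight, so (18) implies the theorem.

*Lower bound.* By (P1), $h_\pm\ge h^{\rho_\pm}(y,T)-O(1)$. By (P3) and (Q4), the lower limit in (18) is therefore at least the right side.

*Upper bound.* Fix a finite set $\mathcal U\subset\mathbb Q$. Let $z_u^\pm$ be the points $z_u$ of (Q4) for $\rho=\rho_\pm$. Then $y-z_u^\pm=\pm(\rho_+-\rho_-)T+o(T)$. For large $T$, (P2) gives
$$h_\pm\le M_u^\pm:=h_0(y-z_u^\pm)+H(y-z_u^\pm,0;y,T)\qquad(u\in\mathcal U).$$
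We use the identity
$$\rho z+\Lambda(z,T)=\rho(1-\rho)T+\frac{(z-(1-2\rho)T)^2}{4T}.$$
With (Q1) and (Q4), it shows that for each sign,
$$\big(\mathcal R_\pm(M_u^\pm)\big)_{u\in\mathcal U}\Rightarrow\big(\mathcal A_2(u)-u^2\big)_{u\in\mathcal U}.$$

Let $I_u^\pm$ be the indicator of $\{\mathcal R_\pm(M_u^\pm)\le b_\pm\}$. The probability in (18) is at most $\mathbb E\prod_uI_u^+I_u^-$. Both $\prod_uI_u^\pm$ and $\sum_uI_u^\pm-\prod_uI_u^\pm$ are increasing functions of the heights. So (P3) gives
$$\operatorname{Cov}\Big(\prod_uI_u^+,\ \prod_uI_u^-\Big)\le\sum_{u,u'}\operatorname{Cov}(I_u^+,I_{u'}^-).$$
Since $|z_u^+-z_{u'}^-|\asymp T$, the right side is $O(T^{-2/3})$ by (Q1) and Theorem 2. The upper limit in (18) is therefore at most
$$\prod_\pm\mathbb P\Big(\max_{u\in\mathcal U}\big(\mathcal A_2(u)-u^2\big)\le b_\pm\Big).$$
Letting $\mathcal U$ increase to $\mathbb Q$, and using the continuity of $\mathcal A_2$, proves (18). ∎

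### Proof of Theorem 4

Let $h_0$ be the initial profile with site $0$ occupied, and define $f,g$ from it. The profile with site $0$ empty is
$$h_0'=h_0+\mathbf 1_{z\ge0}=(f_0+1)\wedge g_0.$$
Under the basic coupling, $h'(y,T)-h(y,T)=\mathbf 1_{Q(T)\le y}$. Also $(f+1)\wedge g-f\wedge g=\mathbf 1_{f<g}$.

Apply Lemma 7 to the pairs $(f,g)$ and $(f+1,g)$. Whenever $|f(y,T)-g(y,T)|\to\infty$ in probability, we obtain
$$\mathbb P(Q(T)\le y)=\mathbb P\big(f(y,T)<g(y,T)\big)+o(1).\tag{19}$$
For TASEP, an exact identity of this kind is in [FN2].

(a) Put $\sigma=\sigma(A/T)$ and $y=\lfloor x\sigma T^{4/3}/A\rfloor=o(T)$. By (Q1), Lemma 5(c) and Theorem 2,
$$\Big(\frac{\Lambda(y+A,T)-g(y,T)}{\sigma T^{1/3}},\ \frac{\Lambda(y-A,T)-A-f(y,T)}{\sigma T^{1/3}}\Big)\Rightarrow(\chi_+,\chi_-).$$
Since $\Lambda(y-A,T)-A-\Lambda(y+A,T)=-yA/T$, it follows that
$$\frac{f(y,T)-g(y,T)}{\sigma T^{1/3}}\Rightarrow\chi_+-\chi_--x.$$
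The limit has no atoms, so (19) applies and proves (a).

(b) For $y=\lfloor v_*T+xT^{1/3}\rfloor$, (18) gives
$$\frac{f(y,T)-g(y,T)}{T^{1/3}}\Rightarrow2^{-2/3}(\sigma_-Y_--\sigma_+Y_+)-(\rho_+-\rho_-)x.$$
Again the limit has no atoms, and (19) proves (b). ∎
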